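\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\size}{\mathit{size}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{How weak can an efficient barrier-certificate condition be?\\ Synthesis via random walks, and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

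\begin{abstract}
Convex conditions on barrier certificates are easy to solve but miss inductive invariants. Non-convex conditions recognize them, at the price of bilinear matrix inequalities. It is a long-standing challenge to find a condition that is as weak as possible and can still be solved efficiently. We show that the answer is governed by the \emph{margin} $\gamma$ of the non-convex certificate. If a certificate of margin $\gamma$ exists, a random walk finds a valid one by solving $2^{O(1/\gamma^2)}$ semidefinite programs, whatever the dimension of the system and the size of the template. This exponent is optimal under the exponential time hypothesis (ETH). Without a margin, the challenge cannot be met by any method unless $\mathrm P=\mathrm{NP}$: it is NP-hard to distinguish unsafe systems from quadratic systems that have a linear barrier certificate with a constant-degree sum-of-squares proof. Under ETH, no sound verifier accepts all of the latter in time $2^{o(1/\gamma)}$ times a polynomial. NP-hardness persists in dimension five for certificates of polynomial degree. For convex conditions we also prove an unconditional exponential lower bound on the number of unknowns.

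\medskip\noindent\emph{Keywords:} Barrier certificates, Inductive invariants, Bilinear matrix inequalities, Semidefinite programming, Parameterized complexity
\end{abstract}

\section{Introduction}

A barrier certificate proves that a differential equation never reaches an unsafe state. It is a function $B$ whose zero level set separates the initial states from the unsafe ones and cannot be crossed outwards by the flow~\cite{PJ04}. The method needs no solutions of the equation and no bound on time. Its success depends on the condition by which one expresses that the level set cannot be crossed.

\emph{Convex} conditions~\cite{PJ04,Kong13,Dai17,Sogokon18} reduce synthesis to semidefinite programming (SDP), but they reject many valid certificates. \emph{Non-convex} conditions~\cite{Yang15,Chen20} are less conservative and lead to bilinear matrix inequalities (BMIs). Wang, Chen, Xue, Zhan and Katoen~\cite{Wang22} took this development to its end with a condition equivalent to inductive invariance. They solve the resulting BMIs by a locally convergent iteration, and obtain completeness from a branch-and-bound search that is exponential in the number of template coefficients. The challenge that motivates their work has thus remained open:
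\emph{can one prove safety efficiently whenever a simple inductive invariant exists?}

The NP-hardness of general BMIs~\cite{TO95} does not answer this question. The BMIs of barrier certificates have a special structure. More importantly, a verifier does not have to solve them. It may raise the degree, combine several functions, add auxiliary variables, or use a condition yet to be invented.

In this paper we answer the question in terms of the \emph{margin} $\gamma$, the slack with which the normalized non-convex condition holds. The answer is yes for $\gamma\ge 1/\sqrt{\log\size}$, where $\size$ is the size of the problem. Under ETH it is no, for every method, once $1/\gamma$ may grow faster than $\log\size$. The contributions are the following.
\begin{itemize}
\item We give a global synthesis algorithm for the non-convex condition that solves $2^{O(1/\gamma^2)}$ SDPs. This number does not depend on the dimension, the degree or the template (Theorem~\ref{thm:walk}).
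\item We show that the exponent $1/\gamma^2$ is optimal under ETH (Theorem~\ref{thm:tight}).
\item We show that it is NP-hard to find \emph{any} proof of safety, even when a linear certificate with a small sum-of-squares proof is known to exist. Under ETH this takes time exponential in $1/\gamma$ (Theorem~\ref{thm:hard} and Corollary~\ref{cor:hard}).
\item We prove, with no complexity assumption, that a sound convex condition needs exponentially many unknowns to match linear certificates (Theorem~\ref{thm:convex}).
\item We show that small dimension does not help: NP-hardness holds in $\RR^5$ for certificates of polynomial degree (Theorem~\ref{thm:five}).
\end{itemize}
The results are theoretical. The constants in the algorithm are large, and we report no experiments.

\paragraph{Paper structure.}
Section~\ref{sec:overview} explains the ideas on an example, and Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:margin} defines the margin. Section~\ref{sec:walk} presents the algorithm and proves its optimality. Section~\ref{sec:lower} proves the lower bounds for arbitrary verifiers and for convex conditions, and Section~\ref{sec:five} treats fixed dimension. Sections~\ref{sec:related} and~\ref{sec:conclusion} discuss related work and conclude.

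\section{A bird's-eye perspective}\label{sec:overview}

\begin{example}
Consider $\dot x=\frac14-x^2$ on $[-1,1]$, with initial state $-1$ and unsafe state $1$. Both $x-\frac34$ and $x+\frac34$ are barrier certificates. Their average $x$ is not, because the flow points to the right at $0$.
\end{example}

\paragraph{1) Measure the slack.}
Write $\Lie B$ for the derivative of $B$ along the flow. For $B=x-\frac34$ and the multiplier $v=-x-\frac34$ we have $vB-\Lie B=\frac5{16}$. This slack, after scaling, is the margin. The product of the unknowns $v$ and $B$ makes the search bilinear.

\paragraph{2) Test a candidate without a multiplier.}
We test whether $B^2/\gamma-\Lie B$ is positive, which is one SDP. The candidate $B=x$ fails at the point $0$.

\paragraph{3) Walk away from the counterexample.}
The failure shows that every certificate of margin $\gamma$ differs noticeably from the candidate in the pair $(B(0),\Lie B(0))$. It does not show in which direction, so we choose the direction at random. With constant probability, the squared distance to a fixed certificate drops by a constant times $\gamma^2$. Hence $O(1/\gamma^2)$ lucky steps suffice. In general an SDP returns a pseudo-expectation instead of a point, and we show that this serves equally well.

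\paragraph{4) Hide a search in the flow.}
For the lower bounds, we let a slow rotation run through all candidate solutions of an NP-complete problem. A further variable drops irreversibly when a solution is met. If there is no solution, the system reaches the unsafe set. If there is one, the invariant says that the rotation has not passed it or the variable has dropped. The main work is to express this invariant by one linear inequality with a large margin and a short proof.

\section{Mathematical foundations}\label{sec:prelim}

\paragraph{Safety verification problem.}
A \emph{problem} consists of a polynomial system $\dot x=f(x)$ in $\RR^n$, a compact domain $X$, and initial and unsafe sets $X_0,X_u\subseteq X$. The sets are given by polynomial inequalities and equations, and the descriptions of $X_0$ and $X_u$ include that of $X$. Inputs to algorithms have rational coefficients. The problem is \emph{unsafe} if some solution runs from $X_0$ to $X_u$ within $X$, and \emph{safe} otherwise. A \emph{verifier} is an algorithm that accepts only safe problems. We write $\Lie B=\langle\nabla B,f\rangle$, and $\|\cdot\|$ is the Euclidean norm.

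\begin{definition}[Strict barrier certificate]
A polynomial $B$ is a \emph{strict barrier certificate} if $B<0$ on $X_0$, $B>0$ on $X_u$, and $\Lie B<0$ on $\{x\in X\mid B(x)=0\}$.
\end{definition}

Such a $B$ proves safety. A solution from $X_0$ to $X_u$ would have a first instant with $B=0$, and there $\Lie B\ge0$. A strict certificate also satisfies the invariant barrier-certificate condition of~\cite{Wang22} on $X$, because the premises of its higher-order implications never hold.

\paragraph{Sum-of-squares proofs.}
For $Y=\{x\mid g_i(x)\ge0,\ h_j(x)=0\}$, let $Q_k(Y)$ be the cone of polynomials
$\sigma_0+\sum_i\sigma_ig_i+\sum_jr_jh_j$
in which the $\sigma_i$ are sums of squares (SOS) and every term has degree at most $k$. Given an \emph{order} $d$, we write $p\succeq_Yp'$ for $p-p'\in Q_{2d}(Y)$, and we omit $Y$ when it is clear. If $Y$ has at most one inequality, then
\begin{equation}\label{eq:product}
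Q_k(Y)\cdot Q_l(Y)\subseteq Q_{k+l}(Y),
\end{equation}
because $g_1^2$ is a square. In particular, proofs of $c\pm p\succeq0$ multiply to a proof of $p^2\preceq c^2$. Conversely, $p^2\preceq c^2$ with $c>0$ gives $c\pm p\succeq0$, since $2c(c\pm p)=(c\pm p)^2+(c^2-p^2)$.

A \emph{pseudo-expectation} on $Y$ is a linear functional $\pE$ on polynomials of degree at most $2d$ that is non-negative on $Q_{2d}(Y)$ and has $\pE1=1$. Evaluation at a point of $Y$ is one. Finding a pseudo-expectation with $\pE p\le c$ is an SDP.

\paragraph{Complexity assumption.}
We use ETH in its randomized form, through the following consequence~\cite{IPZ01}: there is $c_0>0$ such that no bounded-error algorithm decides $3$-colourability of $m$-vertex graphs in time $O(2^{c_0m})$.

\paragraph{A kernel.}
Let $\kappa_D(t)=4^D\binom{2D}{D}^{-1}\cos^{2D}(t/2)/(2\pi)$. This is an even, non-negative trigonometric polynomial of degree $D$ with integral $1$ over a period. Since $\binom{2D}D\ge4^D/(2D+1)$ and $\cos u\le e^{-u^2/2}$ for $|u|\le\pi/2$,
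\begin{equation}\label{eq:kernel}
2\pi\kappa_D(t)\le(2D+1)\,e^{-Dt^2/4}\qquad(|t|\le\pi).
\end{equation}

\section{Non-convex barrier certificates with a margin}\label{sec:margin}

A \emph{template} is a vector $\psi$ of $N$ polynomials, and its instances are $B_a=\langle a,\psi\rangle$ for $a\in\RR^N$. It is \emph{normalized} at order $d$ if all entries of $\psi$ and $\Lie\psi$ have degree at most $d$ and $\|\psi\|^2+\|\Lie\psi\|^2\preceq_X1$.

\begin{definition}[Margin]\label{def:margin}
Let $\psi$ be normalized at order $d$, and let $0<\gamma\le1$. An instance $B=B_a$ with $\|a\|\le1$ is a \emph{certificate of margin $\gamma$} if, for some polynomial $v$ of degree at most $d$,
\begin{enumerate}
\item (initial): $-B\succeq_{X_0}\gamma$;
\item (consecution): $vB-\Lie B\succeq_X\gamma$ and $v^2\preceq_X1$;
\item (separation): $B\succeq_{X_u}\gamma$.
\end{enumerate}
\end{definition}

This is the first-order bilinear SOS condition of~\cite{Yang15,Chen20,Wang22}, with slack $\gamma$. The three bounds by $1$ only fix the units, as the next lemma shows.

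\begin{lemma}[Scaling]\label{lem:scale}
Let $B=\langle a,\psi\rangle$ with $\|a\|\le A$. Suppose that $-B\succeq_{X_0}\mu$, $B\succeq_{X_u}\mu$ and $vB-\Lie B\succeq_X\mu$. Suppose also that $v^2\preceq_XC_1^2$ with $C_1\ge1$, and that $\|\psi\|^2+\|\Lie\psi\|^2\preceq_XC_2^2$. Then, for the vector field $f/C_1$, the template $\psi/C_2$ is normalized and contains a certificate of margin $\mu/(AC_1C_2)$.
\end{lemma}

\begin{proof}
Take the coefficients $a/A$ and the multiplier $v/C_1$. This divides $B$ by $AC_2$, and $vB-\Lie B$ by $AC_1C_2$.
\end{proof}

Dividing $f$ by a positive constant does not affect safety.

\begin{remark}
Suppose the description of $X$ contains a ball constraint. Then every strict certificate has a positive margin at some order, after scaling. Indeed, by compactness $KB^2-\Lie B>0$ on $X$ for large $K$, so we may take $v=KB$. By Putinar's theorem~\cite{Putinar93}, a polynomial that is positive on such a set $Y$ lies in some $Q_k(Y)$, and Lemma~\ref{lem:scale} applies. For converse theorems that derive barrier certificates from robust safety, see~\cite{Ratschan18,Liu22}.
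\end{remark}

\section{Solving the BMIs via a random walk}\label{sec:walk}

\subsection{Counterexamples as directions}

We test a candidate $a$ on three pairs of a polynomial and a set:
\begin{equation}\label{eq:tests}
(-B_a,\;X_0),\qquad (B_a^2/\gamma-\Lie B_a,\;X),\qquad (B_a,\;X_u).
\end{equation}
A \emph{counterexample} is a pseudo-expectation $\pE$ on $Y$ with $\pE p\le\gamma/4$, for one of these pairs $(p,Y)$. If there is none, each $p$ is positive on its set, and $B_a$ is a strict barrier certificate. To a counterexample we attach the matrix
\begin{equation}\label{eq:M}
M=\pE\big[\psi\psi^{\mathsf T}+(\Lie\psi)(\Lie\psi)^{\mathsf T}\big].
\end{equation}
It is positive semidefinite, and $\operatorname{tr}M\le1$ by normalization.

\begin{lemma}[Counterexamples see every certificate]\label{lem:cex}
If $B_{a^*}$ has margin $\gamma$ and $\pE$ is a counterexample to $a$, then $(a^*-a)^{\mathsf T}M(a^*-a)\ge\gamma^2/8$.
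\end{lemma}

\begin{proof}
Put $B=B_a$, $B^*=B_{a^*}$, $\Delta=B^*-B$ and $W=\Delta^2+(\Lie\Delta)^2$. The quantity to be bounded is $\pE W$. Let $v$ be the multiplier of $B^*$. Expanding the squares shows that
\begin{align*}
\frac{B^2}\gamma-\Lie B+\frac{2W}\gamma-\frac\gamma2
={}&(vB^*-\Lie B^*-\gamma)+\frac{3\gamma}8(1-v^2)\\
&+\frac1\gamma\Big(B-\frac{\gamma v}2\Big)^2+\frac2\gamma\Big(\Delta-\frac{\gamma v}4\Big)^2+\frac2\gamma\Big(\Lie\Delta+\frac\gamma4\Big)^2,\\[1mm]
\pm B+\frac{2W}\gamma-\frac\gamma2
={}&(\pm B^*-\gamma)+\frac{3\gamma}8+\frac2\gamma\Big(\Delta\mp\frac\gamma4\Big)^2+\frac2\gamma(\Lie\Delta)^2 .
\end{align*}
Hence $p+2W/\gamma\succeq_Y\gamma/2$ for each pair in~\eqref{eq:tests}. Applying $\pE$ gives $2\pE W/\gamma\ge\gamma/4$.
\end{proof}

\begin{lemma}[Random step]\label{lem:step}
Let $M=\sum_j\lambda_ju_ju_j^{\mathsf T}$ with orthonormal $u_j$, $\lambda_j\ge0$ and $\sum_j\lambda_j\le1$. Let $e^{\mathsf T}Me\ge\gamma^2/8$. Put $g=\sum_j\xi_j\sqrt{\lambda_j}\,u_j$ with independent uniform signs $\xi_j$. Then, with probability at least $1/24$,
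\[
\|e-\tfrac\gamma4g\|^2\le\|e\|^2-\gamma^2/16 .
\]
\end{lemma}

\begin{proof}
The variable $Z=\langle e,g\rangle$ is a weighted sum of independent signs. So it is symmetric, $\mathbb EZ^2=e^{\mathsf T}Me\ge\gamma^2/8$, and $\mathbb EZ^4\le3(\mathbb EZ^2)^2$. The Paley--Zygmund inequality gives $\Pr[Z^2\ge\frac12\mathbb EZ^2]\ge\frac1{12}$, whence $\Pr[Z\ge\gamma/4]\ge\frac1{24}$. Since $\|g\|^2=\sum_j\lambda_j\le1$, in that event the squared norm changes by at most $-\gamma^2/8+\gamma^2/16$.
\end{proof}

\subsection{The algorithm and its complexity}

\begin{algorithm}[ht]
\caption{\textsc{Walk}: searching for a strict barrier certificate}\label{alg:walk}
\SetKwInput{Input}{input}\SetKwInput{Output}{output}
\Input{A problem, a template $\psi$ normalized at order $d$, and $\gamma\in(0,1]$.}
\Output{Coefficients of a strict barrier certificate, or $\bot$.}
$T\gets\lceil20/\gamma^2\rceil+1$\;
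\For{$3\cdot24^T$ rounds}{
  $a\gets0$\;
  \For{$T$ steps}{
    search for a counterexample $\pE$ to $a$ by three SDPs\;
    \lIf{there is none}{\Return $a$}
    form $M$ by~\eqref{eq:M}, and sample $g$ as in Lemma~\ref{lem:step}\;
    $a\gets a+\frac\gamma4g$\;
  }
}
\Return $\bot$\;
\end{algorithm}

To count bit operations as well as SDPs we need a bound on the parameters, as in~\cite{Wang22}. It may be exponentially large.

\begin{assumption}\label{ass:bound}
The input includes an integer $\Lambda$ that bounds the coordinates of the points of $X$. It also bounds the coefficients of $v$, and the Gram matrices and multipliers in the SOS proofs of the normalization and of Definition~\ref{def:margin}.
\end{assumption}

Let $\size$ be the bit length of the input plus $\binom{n+2d}n$. It is polynomial in the input length if $n$ or $d$ is fixed and $d$ is written in unary.

\begin{theorem}[Soundness and dimension-free completeness]\label{thm:walk}
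Algorithm~\ref{alg:walk} solves $2^{O(1/\gamma^2)}$ SDPs, and every vector it returns defines a strict barrier certificate. If the template contains a certificate of margin $\gamma$, it returns a vector with probability at least $0.9$. Under Assumption~\ref{ass:bound}, it can be run in time $2^{O(1/\gamma^2)}\size^{O(1)}$.
\end{theorem}

\begin{proof}
The count of SDPs is immediate, and soundness was noted after~\eqref{eq:tests}. Let $B_{a^*}$ have margin $\gamma$. Call a step \emph{good} if it returns, or decreases $\|a^*-a\|^2$ by at least $\gamma^2/20$. By Lemmas~\ref{lem:cex} and~\ref{lem:step}, each step is good with probability at least $1/24$, given the past. A round starts with $\|a^*-a\|^2\le1$, so it cannot contain $T$ such decreases. Thus each round returns with probability at least $24^{-T}$, and all rounds fail with probability at most $e^{-3}$.

For the running time, fix a tolerance $\tau$. For a pair $(p,Y)$, consider the functionals with $\pE1=1$ and $\pE p\le\gamma/4$ such that
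\begin{itemize}
\item all moments are at most $2\Lambda^{2d}$ in absolute value;
\item the moment matrix and the localizing matrices of the $g_i$ have eigenvalues at least $-\tau$;
\item $|\pE(x^\beta h_j)|\le\tau$ whenever $\deg(x^\beta h_j)\le2d$.
\end{itemize}
They form a bounded convex set with a polynomial-time separation oracle. If $p(x)\le0$ for some $x\in Y$, this set contains a ball of radius $\tau2^{-\poly(\size)}$ around the evaluation at $x$, within the hyperplane $\pE1=1$. In time polynomial in $\size$ and $\log(1/\tau)$, the ellipsoid method~\cite{GLS88} finds a point of the set or shows that it contains no such ball. In the second case $p>0$ on $Y$, so soundness is exact.

In the first case we use the point as the counterexample. The Gram matrices and multipliers in the identities of Lemma~\ref{lem:cex} are bounded by $2^{\poly(\size)}$. So that lemma, the positivity of $M$ and the bound on its trace all hold up to an error $\tau2^{\poly(\size)}$. Take $\log(1/\tau)$, and the number of digits kept in the spectral decomposition and in $a$, to be large enough polynomials in $\size$. Then the decrease $\gamma^2/16$ of Lemma~\ref{lem:step} remains at least $\gamma^2/20$.
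\end{proof}

\begin{remark}[A deterministic version]
Let $e=a^*-a$ have norm at most $1$. The eigenvalues of $M$ below $\gamma^2/16$ contribute at most $\gamma^2/16$ to $e^{\mathsf T}Me$. There are at most $16/\gamma^2$ others, and since they sum to at most $1$, one of them has $|\langle e,u_j\rangle|\ge\gamma/4$. Branching over the corresponding steps $\pm\frac\gamma4u_j$ to depth $T$ therefore succeeds with $2^{O(\gamma^{-2}\log(2/\gamma))}$ SDPs.
\end{remark}

\begin{remark}[Higher-order Lie derivatives]
The walk also applies to the full condition of~\cite{Wang22}, under the hypothesis of the weak completeness theorem there. Suppose that all parameters within distance $\eta\le\frac13$ of some $a^*$ in the unit ball are valid. Suppose that an exact checker refutes an invalid $a$ at a point $x$, using Lie derivatives of order less than $k$. Let $\Pi$ be the orthogonal projection onto the span of $\psi(x),\dots,\Lie^{k-1}\psi(x)$. The parameter $a^*-\Pi(a^*-a)$ gives the same values at $x$ as $a$, so it is invalid, and hence $\|\Pi(a^*-a)\|\ge\eta$. Lemma~\ref{lem:step} with $M=\Pi/k$ and $\gamma^2=8\eta^2/k$ shows that $2^{O(k/\eta^2)}$ checks suffice, for any number of coefficients.
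\end{remark}

\subsection{Optimality of the exponent}

\begin{theorem}[Lower bound for synthesis]\label{thm:tight}
Under ETH, no algorithm running in time $2^{o(1/\gamma^2)}\size^{O(1)}$ distinguishes templates that contain a certificate of margin $\gamma$ at order $4$ from templates that contain no strict barrier certificate.
\end{theorem}

\begin{proof}
Take a graph with vertex set $V=\{1,\dots,m\}$ and edge set $E$. For a vertex $i$, let $u_i\in\RR^m$ be the $i$-th unit vector. For an edge $e=\{i,i'\}$ with $i<i'$, let $u_e=(u_i-u_{i'})/2$. The state consists of $y$ and of $w_j$ for $j\in V\cup E$. Put $\omega_j=w_j^2$ and $P=1-\sum_{e\in E}\omega_e^2$. Let
\[
X=\Big\{1-y^2\ge0,\ \sum\nolimits_j\omega_j=1\Big\},\qquad \dot w=0,\qquad\dot y=\tfrac19-y^2-\tfrac65P .
\]
The sets $X_0$ and $X_u$ are given by $y=-1$ and $y=1$. The template is $\psi=(y,\sum_j\omega_ju_j)$.

Suppose it contains a strict certificate. The coefficient of $y$ is positive, so we may write $B=y+S$ with $S=\sum_jd_j\omega_j$ and $d_j=\langle c,u_j\rangle$. Taking $\omega_i=1$ in $X_0$ and $X_u$ gives $|c_i|<1$. Taking $\omega_e=1$ and $y=-d_e$ gives $\frac19-d_e^2<0$, that is, $|c_i-c_{i'}|>\frac23$ on every edge. Cutting $(-1,1)$ into three equal intervals yields a $3$-colouring.

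Conversely, let $c\in\{-0.9,0,0.9\}^m$ be a $3$-colouring, and define $S$ and $B$ as above. Then $|d_j|\le0.9$ and $d_e^2\ge\frac15$. Modulo the equation of $X$ we have $P=\sum_{i\in V}\omega_i^2+\sum_{j\ne k}\omega_j\omega_k$, and each $\omega_j\omega_k$ is a square. Hence $0\preceq P\preceq1$ and
$S^2+P\succeq\sum_ed_e^2\omega_e^2\succeq\frac15(1-P)$.
With $v=S-y$,
\[
vB-\Lie B=S^2+\tfrac65P-\tfrac19\succeq\tfrac4{45}.
\]
Also $\pm S\preceq0.9$, so $-B\succeq_{X_0}0.1$ and $B\succeq_{X_u}0.1$. By~\eqref{eq:product} we have $v^2\preceq4$ and $(\Lie y)^2\preceq9$, with proofs of degree at most $8$. Finally, $1-\|\sum_j\omega_ju_j\|^2$ equals $\sum_{j,k}(1-\langle u_j,u_k\rangle)\omega_j\omega_k\succeq0$ modulo the equation. Lemma~\ref{lem:scale} with $A=\lceil\sqrt{m+1}\,\rceil$, $C_1=2$ and $C_2=4$ gives a margin $\gamma=\Theta(1/\sqrt m)$. The supposed algorithm would decide $3$-colourability in time $2^{o(m)}$.
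\end{proof}

\section{Lower bounds for all verification methods}\label{sec:lower}

Theorem~\ref{thm:tight} concerns one template, and a richer template may succeed where it fails. To exclude every method, the negative instances must be unsafe. A single trajectory must then cross exponentially many candidate hyperplanes, staying far from each one except while crossing it. We first construct such a trajectory.

\subsection{A clock with linear thresholds}

Fix integers $R,p\ge2$, and put
\[
q=4p+1,\qquad\tau=\frac\pi{2q},\qquad\eps=\frac{16^{-R}}{3R},\qquad\delta=\frac\eps8 .
\]
By~\eqref{eq:kernel} there is $D=O(p^2(R+\log p))$ such that $\kappa_D$ has mass at most $\delta$ outside $[-\tau/2,\tau/2]$ on the circle. Put $H=1+\ln D$.

\paragraph{The state space.}
Let $K=\{lq^{r-1}\mid1\le r\le R,\ 1\le l\le(q+1)D\}$. The clock has a complex coordinate $z_k$, that is, two real coordinates, for each $k\in K$. Write $z_0=1$ and $z_{-k}=\bar z_k$. Its domain $Z$ is defined by the equations
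\[
z_kz_l=z_{k+l}\qquad\text{whenever }k,\ l,\ k+l\in K\cup(-K)\cup\{0\}.
\]
They force $|z_1|=1$ and, by induction, $z_k=z_1^k$. So $Z$ is the closed curve of the points $z(\theta)=(e^{\ii k\theta})_{k\in K}$. The dynamics is the slow rotation
\begin{equation}\label{eq:clock}
\dot z_k=\ii k\nu z_k,\qquad\nu=\eps/(8Rq^RD^2).
\end{equation}

Put $\theta_r=q^{r-1}\theta$. A \emph{level-$r$ polynomial} is a real trigonometric polynomial in $\theta_r$ of degree at most $(q+1)D$. We identify it with an affine function of $z$ by replacing $e^{\ii k\theta}$ with $z_k$. Two facts turn inequalities in one variable into SOS proofs.
\begin{itemize}
\item[(Z1)] If the degrees of two level-$r$ polynomials add up to at most $(q+1)D$, their product as affine functions equals their product as trigonometric polynomials, modulo a linear combination of the equations.
\item[(Z2)] A non-negative level-$r$ polynomial lies in $Q_2(Z)$. Indeed, by the Fej\'er--Riesz theorem it equals $|\sum_{l=0}^{(q+1)D}c_le^{\ii l\theta_r}|^2$ for some $c_l\in\mathbb C$. So it equals $|\sum_lc_lz_{lq^{r-1}}|^2$ modulo a linear combination of the equations.
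\end{itemize}

\paragraph{Digits.}
For $0\le j<p$, let $\chi_j$ be the convolution of $\kappa_D$ with the indicator of the cell $I_j=[j\pi/p,(j+1)\pi/p)+\pi\ZZ$. The $\chi_j$ are non-negative and sum to $1$. We read $\chi_j(\theta_r)$ as the probability that the $r$-th digit of the clock is $j$. For a word $\jj\in\{0,\dots,p-1\}^R$, define the affine function
\[
U_\jj=\sum_{r=1}^R\big(1-\chi_{j_r}(\theta_r)\big).
\]
It is the expected number of digits in which the clock differs from $\jj$.

Let $\varphi$ list the real and imaginary parts of $z_{lq^{r-1}}/\lceil\sqrt l\,\rceil$ for $1\le r\le R$ and $1\le l\le D$. Since $|z_k|^2=1$ is among the equations, $\|\varphi\|^2\preceq_ZRH$ and $\|\Lie\varphi\|^2\preceq_Z1$.

\begin{lemma}[Linear thresholds]\label{lem:clock}
For every word $\jj$ there is a linear function $S=S_\jj=\langle a,\varphi\rangle$ with $\|a\|^2\le2H$ such that $S(z(0))\le-\frac18$, $S(z(\pi))\ge\frac18$, and, with proofs of degree at most $4$ on $Z$,
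\[
\pm S\preceq1,\qquad\Lie S\preceq\eps/8,\qquad S^2\succeq\eps RU_\jj-\eps/8 .
\]
\end{lemma}

\begin{proof}
\emph{The position of the threshold.} The preimages of a point under multiplication by $q$ on $\RR/\pi\ZZ$ are spaced $2\tau$ apart. Choosing preimages for $r=R,\dots,1$ in turn, we find $\alpha\in(0,\pi)$ such that every $q^{r-1}\alpha$ is within $\tau$ of the centre of $I_{j_r}$, modulo $\pi$. Put $t_r=q^{r-1}(\theta-\alpha)$, so that $t_{r+1}=qt_r$.

Call $t$ \emph{far} if its distance from $\pi\ZZ$ is at least $3\tau/2$. A cell has half-length $\pi/(2p)>4\tau$, so $\alpha$ is far. If $t_r$ is not far, then $I_{j_r}$ contains the $\tau/2$-neighbourhood of $\theta_r$, and so
\begin{equation}\label{eq:near}
1-\chi_{j_r}(\theta_r)\le\delta .
\end{equation}

\emph{A sign function with a dead zone.} Let $\beta$ be the convolution of $\kappa_D$ with the indicator of $[\tau,\pi-\tau]+2\pi\ZZ$. Then $\beta(t+\pi)=\beta(-t)$. Put
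\[
s(t)=\beta(t)-\beta(-t),\qquad b(t)=\beta(t)+\beta(-t),\qquad F(t)=s(t)^2+\tfrac12s(t)s(qt)-\tfrac16b(t).
\]
We have $|s|\le b\le1$, and $s\ge1-2\delta$ at the far points of $(0,\pi)$. We claim that
\begin{equation}\label{eq:F}
F(t)\ge\tfrac13-4\delta\ \text{ if $t$ is far},\qquad F(t)\ge-\delta\ \text{ otherwise}.
\end{equation}
Since $q$ is odd, $F$ is even and $\pi$-periodic. So let $t\in[0,\pi/2]$, where $\beta(-t)\le\delta$.
\begin{itemize}
\item If $t$ is far, then $F\ge(1-4\delta)-\frac12-\frac16$.
\item If $t\le\tau/2$, then $|s(t)|\le\delta$ and $b(t)\le2\delta$, so $F\ge-\delta$.
\item If $\tau/2\le t\le3\tau/2$, then $qt\in[\pi/4,3\pi/4]$ is far, so $s(qt)\ge\frac12$. Hence $F\ge\frac14\beta(t)-\frac\delta2-\frac16(\beta(t)+\delta)\ge-\delta$.
\end{itemize}
The bounds~\eqref{eq:F} also hold for $s^2$ in place of $F$. Let $F_r=F(t_r)$ for $r<R$, and $F_R=s(t_R)^2$. These are level-$r$ polynomials. By~\eqref{eq:near}, \eqref{eq:F} and (Z2),
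\begin{equation}\label{eq:Fr}
F_r\succeq\tfrac13\big(1-\chi_{j_r}(\theta_r)\big)-5\delta .
\end{equation}

\emph{The threshold.} Let $s_r=s(t_r)$ for $r\le R$, let $s_{R+1}=0$, and put $S=\sum_{r=1}^R4^{-r}s_r$. Then
\[
S^2=\sum_{r=1}^R16^{-r}\big(s_r^2+\tfrac12s_rs_{r+1}+s_ru_r\big),\qquad u_r=2\sum_{r'=r+2}^R4^{r-r'}s_{r'} .
\]
By (Z2), $1\pm s_r\succeq0$. Hence $\pm S\preceq1$ and $\frac16\pm u_r\succeq0$, in degree $2$. By~\eqref{eq:product},
\[
s_ru_r+\tfrac16b(t_r)=\beta(t_r)\big(\tfrac16+u_r\big)+\beta(-t_r)\big(\tfrac16-u_r\big)\succeq0 .
\]
We use this for $r<R$. With (Z1) and~\eqref{eq:Fr} it gives
\[
S^2\succeq\sum_r16^{-r}F_r\succeq\tfrac1316^{-R}U_\jj-\delta=\eps RU_\jj-\eps/8 .
\]

\emph{The remaining bounds.} The function $s$ is the convolution of $\kappa_D$ with an odd step function of total variation $4$. So its Fourier coefficients satisfy $\hat s(0)=0$ and $|\hat s(l)|\le1/|l|$. The two entries of $a$ that belong to $(r,l)$ therefore have joint norm at most $2\cdot4^{-r}\lceil\sqrt l\,\rceil/l\le4^{1-r}/\sqrt l$, and $\|a\|^2\le\frac{16}{15}H$. Likewise $|s'|\le2D$, so $|\Lie s_r|\le2\nu q^RD\le\eps/8$, and (Z2) gives $\Lie S\preceq\eps/8$. Since $\alpha$ is far,
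\[
S(z(0))\le-\tfrac14(1-2\delta)+\tfrac1{12}\le-\tfrac18 .
\]
Since $q$ is odd, $S(z(\pi))=-S(z(0))$.
\end{proof}

\subsection{Hardness of finding any proof of safety}

A \emph{constraint system} has $R$ variables with values in $\{0,\dots,p-1\}$ and, for each $r<r'$, a set $\mathcal F_{rr'}$ of forbidden pairs of values. A word $\jj$ is a solution if no $(j_r,j_{r'})$ is forbidden.

\begin{theorem}[Linear certificate or unsafe]\label{thm:hard}
From a constraint system one can compute, in time $(pR)^{O(1)}$, a problem with a quadratic vector field, a normalized linear template, and a number $\gamma$ with $1/\gamma=O(17^R\log p)$, such that:
\begin{enumerate}
\item if the constraint system has a solution, the template contains a certificate of margin $\gamma$ at order $4$, with a linear multiplier;
\item if it has no solution, the problem is unsafe.
\end{enumerate}
The implied constants are absolute.
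\end{theorem}

\begin{proof}
Consider the quadratic polynomial
\[
V(z)=\sum_{r<r'}\ \sum_{(j,j')\in\mathcal F_{rr'}}\chi_j(\theta_r)\,\chi_{j'}(\theta_{r'}).
\]
On $Z$, it is the expected number of violated constraints when the digits are drawn independently. By (Z2) and~\eqref{eq:product}, $0\preceq V\preceq\binom R2$. The Fourier coefficients of the $\chi_j$ are explicit, so in polynomial time we can compute a rational polynomial $\tilde V$ whose coefficients differ from those of $V$ by at most $\frac18$ in total. Each real coordinate $x$ of the clock has $x^2\preceq1$. So every monomial of degree at most $2$ provably lies between $-1$ and $1$, and $\pm(\tilde V-V)\preceq\frac18$.

Add to the clock~\eqref{eq:clock} one variable $y$, with
\[
\dot y=-y^2+\eps\big(\tilde V(z)-\tfrac12\big),\qquad X=\{z\in Z,\ 1-y^2\ge0\}.
\]
Let $X_0$ be given by $z=z(0)$, $y=0$, and $X_u$ by $z=z(\pi)$, $y\ge0$. The template is $\psi=(y,\varphi)$. Since $\eps R^2<1$, we have $\pm\Lie y\preceq2$ in degree $4$. Hence $\|\psi\|^2+\|\Lie\psi\|^2\preceq RH+6$ in degree $8$.

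Suppose there is no solution. Then $V\ge1$ on $Z$. So $\dot y>0$ where $y=0$, while $\dot y<0$ where $y=1$. The trajectory from $X_0$ keeps $y\in[0,1]$ and reaches $X_u$ at time $\pi/\nu$.

Suppose $\jj$ is a solution. Write $\chi=\chi_{j_r}(\theta_r)$ and $\chi'=\chi_{j_{r'}}(\theta_{r'})$. The inner sum of $V$ omits the pair $(j_r,j_{r'})$, so it is provably at most
\[
1-\chi\chi'=(1-\chi)+(1-\chi')-(1-\chi)(1-\chi')\preceq(1-\chi)+(1-\chi').
\]
Thus $V\preceq RU_\jj$. Take $S=S_\jj$, $B=y+S$ and $v=S-y$. By Lemma~\ref{lem:clock},
\[
vB-\Lie B=S^2-\eps\tilde V+\frac\eps2-\Lie S\ \succeq\ \eps(RU_\jj-V)+\frac\eps2-\frac{3\eps}8\ \succeq\ \frac\eps8 .
\]
Moreover $-B\succeq_{X_0}\frac18$, $B\succeq_{X_u}\frac18$ and $v^2\preceq4$. Apply Lemma~\ref{lem:scale} with $C_1=2$ and with integers $A=O(\sqrt H)$ and $C_2=O(\sqrt{RH})$ that do not depend on $\jj$. Since $H=O(\log(pR))$, the resulting margin satisfies
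$1/\gamma=O(\sqrt R\,H/\eps)=O(17^R\log p)$.
\end{proof}

These instances satisfy Assumption~\ref{ass:bound} with $\log\Lambda=(pR)^{O(1)}$, because in (Z2) the sum $\sum_l|c_l|^2$ is the mean of the polynomial.

\begin{corollary}[No efficient method subsumes the non-convex condition]\label{cor:hard}
Consider the problems with a quadratic vector field that have a linear certificate of margin $\gamma>0$ at order $4$.
\begin{enumerate}
\item Unless $\mathrm P=\mathrm{NP}$, no polynomial-time verifier accepts all of them.
\item Under ETH, no verifier accepts all of them in time $2^{o(1/\gamma)}\size^{O(1)}$.
\item Under ETH, if $g(s)/\log s\to\infty$, no polynomial-time verifier accepts all of those with $1/\gamma\le g(\size)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Split the $m$ vertices of a graph into $R$ blocks of size at most $\lceil m/R\rceil$. Take as values the $p=3^{\lceil m/R\rceil}$ colourings of a block, and forbid the pairs that make an edge monochromatic. This constraint system is solvable if and only if the graph is $3$-colourable. A verifier rejects unsafe problems. So by Theorem~\ref{thm:hard}, a verifier as in any of the three claims decides $3$-colourability when cut off at its time bound.

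For (1), take $R=m$. For (2) and (3), keep $R$ fixed and let $m\to\infty$. Then $1/\gamma=O(m)=O(\log\size)$, and the total time is $2^{o(m)}3^{cm/R}$ with $c$ independent of $R$. For large $R$ this is $O(2^{c_0m})$.
\end{proof}

\subsection{An unconditional bound for convex conditions}

The convex conditions in the literature share one form. Once their parameters are fixed, they impose at each state a convex constraint on the unknown coefficients. For example, the condition of~\cite{Kong13} asks for $\Lie B(x)\le\lambda B(x)$, and for the appropriate sign of $B(x)$ if $x$ is initial or unsafe.

\begin{definition}[Convex condition]
A \emph{convex condition with $s$ unknowns} for a problem is a family of convex sets $C_x\subseteq\RR^s$, $x\in X$. It \emph{accepts} a subdomain $Y\subseteq X$ if $\bigcap_{x\in Y}C_x\ne\emptyset$. It is \emph{sound} if the problem is safe on every subdomain that it accepts.
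\end{definition}

The definition allows non-polynomial templates, several functions and derivatives of any order. The sets $C_x$ need not be computable.

\begin{theorem}[The price of convexity]\label{thm:convex}
Let $p$ be even. Consider the linear system~\eqref{eq:clock}, of dimension $(pR)^{O(1)}$, with initial state $z(0)$ and unsafe state $z(\pi)$. There are $p^R$ subdomains, each cut from $Z$ by one half-space, such that:
\begin{enumerate}
\item on each of them there is, after scaling, a linear certificate of margin $\Omega(17^{-R}/\log p)$;
\item a sound convex condition with $s$ unknowns accepts at most $s+1$ of them.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y_\jj=\{z\in Z\mid U_\jj\ge\frac12\}$. Since $\kappa_D$ is even, $\chi_j(0)=\chi_{p-1-j}(0)$, and since $p$ is even this value is at most $\frac12$. So $Y_\jj$ contains $z(0)$ and $z(\pi)$. With $B=v=S_\jj$, Lemma~\ref{lem:clock} gives $vB-\Lie B\succeq_{Y_\jj}\eps R/2-\eps/4\ge\eps/8$. Claim (1) follows from Lemma~\ref{lem:scale}.

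The holes $Z\setminus Y_\jj$ are pairwise disjoint, because in such a hole $\chi_{j_r}(\theta_r)>\frac12$ for all $r$. Suppose that $s+2$ subdomains are accepted, with witnesses $c_\jj\in\RR^s$. By Radon's theorem, these $s+2$ points split into two groups whose convex hulls share a point $c$. Each $x\in Z$ lies in at most one hole, so $C_x$ contains all the witnesses of one of the groups. Hence $c\in C_x$ for every $x$, and $Z$ is accepted. But the problem is unsafe on $Z$.
\end{proof}

For $p=2$, accepting all these subdomains takes $2^{n^{\Omega(1)}}$ unknowns in dimension $n$. Taking $R$ large and fixed shows that $2^{o(1/\gamma)}n^{O(1)}$ unknowns do not suffice.

\section{Hardness in fixed dimension}\label{sec:five}

In applications the dimension is often small, and one raises the degree instead. A given certificate can then be checked exactly in polynomial time by quantifier elimination. Finding a proof is still hard. In this section polynomials are written densely, and $\poly$ denotes a polynomial in the length of the input formula.

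\begin{theorem}[Hardness in dimension five]\label{thm:five}
From a $3$-CNF formula $\Phi$ one can compute in polynomial time a problem on the domain $[-1,1]^3\times\mathbb S^1\subset\RR^5$ such that:
\begin{enumerate}
\item if $\Phi$ is satisfiable, there is a strict barrier certificate of polynomial degree, with rational coefficients of polynomial length;
\item if $\Phi$ is unsatisfiable, the problem is unsafe.
\end{enumerate}
\end{theorem}

We add a fresh variable with a negative unit clause, so that the all-true assignment fails. Let $p_1<\dots<p_m=p$ be the first $m$ odd primes, one for each variable, and put $P=\prod_ip_i$ and $\eta=p^{-24}/400$. Let $T_k$ be the Chebyshev polynomials. The first step uses an encoding due to Plaisted~\cite{Plaisted84}.

\begin{lemma}[A program with one register]\label{lem:program}
One can compute in polynomial time a program $u_k=G_k(x,u_{k-1})$, $1\le k\le K$, and integer polynomials $c_1,\dots,c_K$ with the following properties. Each $G_k$ is either $x$ or some $T_{p_i}(u_{k-1})$, and $G_1=x$. On $[-1,1]$, the functions $|c_k|$, $|c_k'|$ and $|T_{p_i}'|$ are bounded by an integer $\ell=\poly$. The function $E(x)=\sum_kc_k(u_k)$ satisfies:
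\begin{enumerate}
\item if $\Phi$ is satisfiable, then $E(\alpha)=0$ for some $\alpha$ with $|\alpha|\le1-2P^{-2}$;
\item otherwise $E\ge2\eta$ on $[-1,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $u=T_{P/p_i}(x)$, represent the $i$-th variable by $1-u$ and its negation by the polynomial $(1-T_{p_i}(u))/(1-u)$. Both take values in $[0,p^2]$. Let $E$ be $1-T_P(x)$ plus, for each clause, the product of its literals.

Write $x=\cos(\Theta/P)$. The point $\Theta=2\pi j$ encodes the assignment in which variable $i$ is true if and only if $p_i\mid j$, and every assignment arises in this way. There $1-T_P=0$, true literals vanish, and false literals are at least $p^{-2}$. A satisfying assignment thus gives a zero $\alpha$. Since $P\nmid j$ and $P$ is odd, $|\alpha|\le\cos(\pi/P)\le1-2P^{-2}$.

Let $\Phi$ be unsatisfiable. As a function of $\Theta$, a clause product is bounded by $p^6$ and has frequencies at most $3$. By Bernstein's inequality its derivative is at most $3p^6$. So within $p^{-12}/6$ of $2\pi\ZZ$, some clause product is at least $p^{-6}/2$. Elsewhere $1-\cos\Theta\ge p^{-24}/180$. In both cases $E\ge2\eta$.

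If $P'$ is the product of the primes of a clause, its product is a polynomial of degree at most $3p^3$ in $T_{P/P'}(x)$. This value, like $T_P(x)$, is obtained from $x$ by composing maps $T_{p_i}$. Concatenate these compositions, with $c_k=0$ at the intermediate steps. Markov's inequality gives the bound $\ell$.
\end{proof}

\paragraph{The system.}
The state is $(x,z_0,z_1,\cos t,\sin t)$, with $\dot t=1$. Choose disjoint windows $W_0<\dots<W_{K+1}$ of length $1/K$ in $(0,2\pi)$, whose centres $t_k$ have rational sine and cosine of polynomial length. Then $\rho_k(t)=2\pi\kappa_D(t-t_k)$ is a rational polynomial in $(\cos t,\sin t)$ with mean $1$, bounded by $2D+1$. The registers $z_0,z_1$ execute the program in turns, as in~\cite{Branicky95}, and $x$ drifts slowly according to the result:
\begin{align*}
\dot z_i&=-A'\rho_0(t)\,z_i-A\sum_{1\le k\le K,\ k\equiv i\ (2)}\rho_k(t)\big(z_i-G_k(x,z_{1-i})\big),\\
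\dot x&=\eps\,g(t,z),\qquad g(t,z)=\sum_{k=1}^K\rho_{k+1}(t)\,c_k(z_{k\bmod2})-\eta .
\end{align*}
Here $A'=A\ell K+\frac12$, and $A$, $D$, $\eps$ are chosen below, independently of Section~\ref{sec:lower}. While $|x|\le1$, the registers cannot leave $[-1,1]^2$. The initial state is $x=-1+P^{-2}$, $z=0$, $t=0$. The unsafe set is $x\ge1-P^{-2}$.

\begin{lemma}[Simulation]\label{lem:sim}
One can compute $A,D=\poly$ and $\delta=2^{-\poly}\le P^{-2}$ with the following property. If, during the period $0\le t\le2\pi$, the variable $x$ stays in $[-1,1]$ and within $\delta$ of $x(0)$, then the mean of $g$ over this period is within $\eta/2$ of $E(x(0))-\eta$. This holds for every $z(0)\in[-1,1]^2$.
\end{lemma}

\begin{proof}
Suppose that $\rho_k\le\delta$ outside $W_k$ for all $k$. Let $u_k$ be the values of the program on $x(0)$. Let $e_k$ be the maximum of $|z_{k\bmod2}-u_k|$ from the end of $W_k$ to the end of $W_{k+1}$, and let $e_0=0$.

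During $W_k$, this register relaxes towards a target within $\ell e_{k-1}+\delta$ of $u_k$, at a rate whose integral is at least $A$. From the start of $W_k$ to the end of $W_{k+1}$, all other contributions to its derivative are at most $(A'+2AK)\delta$ in total. Hence
\[
e_k\le\ell e_{k-1}+\xi,\qquad\xi=2e^{-A}+\delta+2\pi(A'+2AK)\delta,
\]
and $e_k\le K\ell^K\xi$. The error in the mean of $g$ is at most $\sum_k(\ell e_k+2\ell\delta)$. Choose first $A$ and then $\delta$ so that this is at most $\eta/2$. Finally choose $D$ by~\eqref{eq:kernel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Put $C=K\ell(2D+1)+1$. It bounds $|g|$ and the Lipschitz constant of $g$ in $z$. We require $\eps\le\delta/(2\pi C)$, so that $x$ moves by at most $\delta$ in a period.

Let $\Phi$ be unsatisfiable. By Lemma~\ref{lem:sim}, a period that starts with $|x|\le1-P^{-2}$ stays in the domain and increases $x$ by at least $\pi\eps\eta$. So the unsafe set is reached.

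Let $\Phi$ be satisfiable, with $\alpha$ as in Lemma~\ref{lem:program}. We perturb $x-\alpha$ into a certificate in three steps.

\emph{The frozen system.} Let $\dot z=F(t,z)$ be the register equations with $x=\alpha$. In this step and the next, dots denote derivatives along this system. By Brouwer's theorem it has a $2\pi$-periodic solution $\zeta$ in the square. By Lemma~\ref{lem:sim}, the mean $\bar g$ of $g(t,\zeta(t))$ is at most $-\eta/2$. For $z$ in the square and $e=z-\zeta(t)$,
\[
\langle e,F(t,z)-F(t,\zeta)\rangle\le\Big(-A'\rho_0+A\ell\sum_{k=1}^K\rho_k\Big)\|e\|^2 .
\]
The function $\lambda=2A'\rho_0-2A\ell\sum_{k=1}^K\rho_k-1$ has mean zero. So $\dot w=\lambda w$ has a periodic solution with minimum $1$, and $\frac{d}{dt}(w\|e\|^2)\le-\|e\|^2$. Let $h$ be the periodic function with $h(0)=0$ and $\dot h=\bar g-g(t,\zeta)$. Put $J=h+(C^2/\eta)\,w\|e\|^2$. Then, for all $t$ and all $z$ in the square,
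\[
g+\dot J\le\bar g+C\|e\|-\frac{C^2}\eta\|e\|^2\le-\frac\eta4 .
\]

\emph{Polynomial approximation.} The $T_{p_i}$ are bounded by a constant within complex distance $p^{-2}$ of $[-1,1]$, and $|\rho_k|=O(D)$ for $|\operatorname{Im}t|\le1/D$. So $F$ is bounded by $\poly$ on complex polydiscs of radius $1/\poly$ around the real points $(t,z)$. By Cauchy's existence theorem, $\zeta$ extends holomorphically, with a constant bound, to a strip of width $1/\poly$. On that strip $w$ and $h$ are bounded by $2^{\poly}$.

Thus $J$ is a quadratic polynomial in $z$ whose coefficients are periodic in $t$, with $k$-th Fourier coefficient at most $2^{\poly}e^{-|k|/\poly}$. Truncating and rounding gives a rational polynomial $\tilde J$ in $(z,\cos t,\sin t)$, of polynomial degree and length, with
\[
g+\dot{\tilde J}\le-\eta/8,\qquad|\tilde J|\le\Gamma,\qquad\|\nabla_z\tilde J\|\le\Gamma .
\]
Here $\Gamma=2^{\poly}$. None of these bounds depends on $\alpha$, so $\Gamma$ can be computed from $\Phi$.

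\emph{The certificate.} Let $\tilde\alpha$ be a dyadic number of length $O(\log(1/\eps))$ within $\eps$ of $\alpha$, and put $B=x-\tilde\alpha+\eps\tilde J$. If $\eps(\Gamma+1)<P^{-2}$, then $B<0$ at the initial state and $B>0$ on the unsafe set. Where $B=0$ we have $|x-\alpha|\le\eps(\Gamma+1)$. There the register field differs from $F$ by at most $AK(2D+1)\eps(\Gamma+1)$, so
\[
\Lie B\le\eps\Big(-\frac\eta8+\eps\,\Gamma(\Gamma+1)AK(2D+1)\Big).
\]
A suitable $\eps=2^{-\poly}$ makes this negative and meets the two earlier requirements.
\end{proof}

\section{Related work}\label{sec:related}

Barrier certificates are due to Prajna and Jadbabaie~\cite{PJ04}. Exponential~\cite{Kong13}, general~\cite{Dai17} and vector~\cite{Sogokon18} certificates weaken their convex condition and keep the search convex. The bilinear formulation has been attacked by local methods~\cite{Yang15,Chen20} and, by Wang et al.~\cite{Wang22}, with difference-of-convex programming inside a branch-and-bound search. Theorem~\ref{thm:walk} replaces the subdivision of the parameter space by a search whose length does not depend on the number of parameters. Section~\ref{sec:lower} limits what any further weakening of the convex conditions can achieve. For the related non-convex problem of polyhedral Lyapunov functions, Berger and Sankaranarayanan~\cite{BS22} give a tree search that branches on counterexamples.

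The analysis of Algorithm~\ref{alg:walk} uses Novikoff's potential for the perceptron~\cite{Novikoff62}, and restarts in the manner of Sch\"oning~\cite{Schoening99}. Its closest relative is the work of Diakonikolas, Kane and Manurangsi~\cite{DKM19}, who learn large-margin half-spaces from noisy samples in time $2^{\tilde O(1/\gamma^2)}$ times a polynomial and prove a nearly matching bound under ETH. Sampling a vector from the second moments of a pseudo-expectation is a standard rounding step~\cite{BKS14}. The new ingredient here is Lemma~\ref{lem:cex}, which removes the unknown multiplier and extracts a matrix of trace at most one from a failed SDP.

For propositional transition systems, Feldman, Immerman, Sagiv and Shoham~\cite{FISS20}, strengthening a result of Lahiri and Qadeer~\cite{LQ09}, show that inferring short invariants is $\Sigma_2^p$-complete, even when the negative instances are unsafe. This is the closest predecessor of Corollary~\ref{cor:hard}(1). Our instances are differential equations, the invariant is one half-space with an efficiently checkable proof, and the bound is quantitative in the margin. In the language of proof complexity (cf.~\cite{AM20}), Theorems~\ref{thm:hard} and~\ref{thm:five} say that barrier certificates are not even weakly automatable, unless $\mathrm P=\mathrm{NP}$. The logarithmic norm in Lemma~\ref{lem:clock} reflects the classical logarithmic growth of triangular truncation~\cite{KP70}.

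Bournez~\cite{Bournez26} proves PSPACE-hardness for robust polynomial dynamics on compact domains, and deduces that short polynomial certificates cannot always exist unless complexity classes collapse. Our lower bounds address the complementary case in which a short certificate does exist.

\section{Conclusion}\label{sec:conclusion}

The cost of non-convex barrier certificates is governed by their margin. For each fixed margin they can be synthesized globally in polynomial time, with a dependence on the margin that is optimal under ETH. For small margins no efficient verifier can match them unless $\mathrm P=\mathrm{NP}$, and no convex condition of polynomial size can do so at all.

Two questions remain open. First, for verifiers that may use any proof, the exponent lies between $1/\gamma$ and $1/\gamma^2$, and we do not know its true order. Second, our hard instances have domains defined partly by equations, and it would be useful to know whether the same dependence on the margin holds on a box.

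\end{document}
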